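\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[HSL graphs at the critical phase]{Sharp regularity for Hamiltonian stationary Lagrangian graphs at the critical phase and in two dimensions}
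\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Hamiltonian stationary Lagrangian graph in $\C^n$ with modulus of continuity $o(r^{1/3})$ has a real analytic potential, with interior estimates, provided its phase satisfies $|\Theta|\ge(n-2)\frac\pi2$. In two dimensions this places no restriction on the phase, which may change sign. The result extends a theorem of Bhattacharya and Ogden, which requires a supercritical phase and a H\"older exponent above $\frac13$. For $n\ge3$ we also prove that the graph is an analytic submanifold whatever its modulus of continuity, we find the optimal dependence of the Hessian on the H\"older seminorm of the gradient, and we identify $W^{2,\frac{3n}{2}-1}$ as the exact Sobolev threshold for smoothness.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the special Lagrangian equation are smooth in the whole critical and supercritical range of phases. For the Hamiltonian stationary equation, regularity below the class of Lipschitz graphs has been known only for supercritical phases, where the potential is semi-convex. This paper treats the critical phase, where semi-convexity is lost.

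Let $u$ be a function on the unit ball $B_1\subset\R^n$ and let
\[
L_u=\{(x,Du(x))\:|\:x\in B_1\}\subset\R^n\times\R^n=\C^n .
\]
The induced metric and the Lagrangian phase of $L_u$ are
\[
g=I+(D^2u)^2,\qquad \Theta=\sum_{i=1}^n\arctan\lambda_i,
\]
with $\lambda_i$ the eigenvalues of $D^2u$. The graph is Hamiltonian stationary Lagrangian (HSL) if
\begin{equation}\label{hs}
\Delta_g\Theta=0 .
\end{equation}
Constant phases give the special Lagrangian graphs of Harvey-Lawson \cite{HL}. We put $\Theta_c=(n-2)\frac\pi2$, $V=\sqrt{\det g}$, $d\mu=V\,dx$ and $\nabla=\nabla_g$, and we identify functions on $B_1$ with functions on $L_u$.

Since the Hessian may be unbounded, we measure the energy of the phase on the graph. Let $H^1_\loc(L_u)$ consist of those $f\in W^{1,1}_\loc(B_1)$ for which, given $r<1$, there are $\eta_j\in C^\infty(\C^n)$ with $\int_{B_r}\big(|\eta_j-f|^2+|\nabla(\eta_j-f)|^2\big)d\mu\to0$.

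\begin{definition}\label{def}
A function $u\in C^1(B_1)\cap W^{2,1}_\loc(B_1)$ is a weak solution of \eqref{hs} if
\begin{enumerate}
\item $V\in L^1_\loc(B_1)$, and $\mu$ coincides with $\Hs^n$ on $L_u$;
\item $\int_{L_u}d\alpha=0$ for every smooth $(n-1)$-form $\alpha$ compactly supported in $B_1\times\R^n$;
\item $\Theta\in H^1_\loc(L_u)$;
\item $\int\langle\nabla\Theta,\nabla\eta\rangle\,d\mu=0$ for every $\eta\in C_c^\infty(B_1\times\R^n)$.
\end{enumerate}
\end{definition}

\begin{remark}
Thus $L_u$ is an integral current without boundary whose phase is harmonic and has locally finite energy, as in Ding \cite{D}. For $u\in C^{1,1}_\loc$, conditions (1) and (2) are automatic and (3) says that $\Theta\in W^{1,2}_\loc$. The definition of Bhattacharya-Ogden \cite{BO} is worded with the Euclidean space $W^{1,2}$ also for unbounded Hessians. What their regularity proof uses is that the rotated potential is a $C^{1,1}$ weak solution in the sense of Chen-Warren \cite{CW}. For supercritical phases that property is equivalent to Definition \ref{def}. One implication is contained in Lemma \ref{rot}, and the other holds because the property makes $L_u$ analytic. We read their theorem in this sense.
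\end{remark}

Theorem 1.1 of \cite{BO} states that a weak solution is smooth if $u\in C^{1,\beta}$ with $\beta>\frac13$ and $|\Theta|\ge\Theta_c+\delta$, with estimates depending on $\delta>0$. Our main theorem weakens both hypotheses. Throughout, $\omega$ is a continuous nondecreasing function on $[0,\infty)$ with
\[
\omega(r)=o(r^{1/3})\quad\text{as }r\to0 .
\]

\begin{theorem}\label{main}
Let $n\ge2$ and let $u$ be a weak solution of \eqref{hs} on $B_1\subset\R^n$ such that $|Du(x)-Du(x')|\le\omega(|x-x'|)$ and $|\Theta|\ge(n-2)\frac\pi2$ a.e. Then $u$ is real analytic in $B_1$, and
\[
\|D^ku\|_{L^\infty(B_{1/2})}\le C(n,k,\omega)\qquad\text{for all }k\ge2 .
\]
\end{theorem}

For $n=2$ the condition on $\Theta$ is empty. In every dimension the theorem fails if $o(r^{1/3})$ is replaced by $O(r^{1/3})$, by the examples of \cite{BO}.

For $n\ge3$, Theorem \ref{main} is a consequence of the next two results. The first requires no modulus of continuity. We write $A$ for the second fundamental form of $L_u$.

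\begin{theorem}\label{geom}
Let $n\ge3$ and let $u$ be a weak solution of \eqref{hs} on $B_1$ with $|\Theta|\ge(n-2)\frac\pi2$ a.e. and $\osc_{B_1}u\le M$. Then $L_u$ is a real analytic submanifold of $\C^n$, and
\[
\sup_{B_{1/2}}\big(|Du|+|A|\big)\le C(n,M).
\]
\end{theorem}

\begin{theorem}\label{sharp}
Let $u$ be as in Theorem \ref{geom}.
\begin{enumerate}
\item[(i)] There is $\eps_0=\eps_0(n,M)>0$ with the following property. If $x_0\in B_{1/2}$ and
\[
\sup_{B_r(x_0)}|Du-Du(x_0)|\le\eps_0\,r^{1/3}
\]
for a single radius $r\in(0,\eps_0]$, then $u$ is analytic near $x_0$, with
\[
|D^2u(x_0)|\le C(n,M)\,r^{-2/3},\qquad |D^ku(x_0)|\le C(n,k,M,r)\quad(k\ge3).
\]
\item[(ii)] If $u\in C^{1,\beta}(B_1)$ with $\frac13<\beta\le1$, then
\[
\|D^2u\|_{L^\infty(B_{1/2})}\le C(n,\beta,M)\Big(1+[Du]_{C^\beta(B_1)}^{\frac{2}{3\beta-1}}\Big).
\]
\item[(iii)] If $u\in W^{2,p}_\loc(B_1)$ with $p=\frac{3n}2-1$, then $u$ is analytic in $B_1$.
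\end{enumerate}
Neither the power $\frac2{3\beta-1}$ nor the exponent $\frac{3n}2-1$ can be lowered.
\end{theorem}

\begin{remark}
Part (iii) does not follow from Theorem \ref{main}, since Morrey's embedding gives $Du$ only the H\"older exponent $\frac{n-2}{3n-2}<\frac13$.
\end{remark}

\begin{remark}
In dimension three, the gradient bound of Theorem \ref{geom} fails for every subcritical constant phase, by Fan-Li-Wang \cite{FLW}. For $n\ge5$, Theorem \ref{main} needs some restriction on the phase, because of the singular $C^{1,1}$ special Lagrangian potential of Bhattacharya-Orriols-Skorobogatova \cite{BOS}. We do not know whether it needs one for $n=3,4$.
\end{remark}

We now compare these statements with earlier work. For constant phases with $|\Theta|\ge\Theta_c$, the Hessian estimate of Wang-Yuan \cite{WY}, which followed low dimensional results of Warren-Yuan, implies that continuous viscosity solutions are analytic. For \eqref{hs}, most results start from a bounded Hessian. Chen-Warren \cite{CW} proved that $C^{1,1}$ weak solutions with supercritical phase are smooth, and \cite[Theorem 1.3]{BO} extends this to the critical phase. For $C^{1,1}$ solutions of arbitrary phase, smoothness is due to Bhattacharya-Warren \cite{BW} for $n=2$ and to Bhattacharya \cite{B} for $n\le4$, and in general the singular set has dimension at most $n-5$ \cite{BOS}.

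Apart from \cite{BO}, the closest work is that of Ding \cite{D}, who develops an almost monotonicity formula, an Allard-type theorem and a compactness theory for Lagrangian currents with harmonic phase. His Theorem 1.6 bounds $|A|$ in terms of $n$ and $\sup|Du|$ when $u\in C^{1,1}_\loc$ and $\Theta\ge\Theta_c$. What Theorem \ref{geom} adds is that the Hessian need not be locally bounded, and that $Du$ is itself controlled by $\osc u$. A gradient estimate at the critical phase was obtained by Chen-Zhou-Zhu \cite{CZZ} for prescribed phases with bounded Lipschitz norm; no such bound is assumed here. For $n=2$, the phase conditions in \cite[Theorem 1.1]{BO} and \cite[Theorem 1.6]{D} both prevent $\Theta$ from changing sign.

\subsection{Main ideas: the critical phase}
The key step is a Harnack-type inequality for $\Theta-\Theta_c$ whose constant depends only on $n$ and $\osc u$. The logarithm of this function has bounded energy on $L_u$, so the Euclidean Poincar\'e inequality controls its mean oscillation with respect to $dx$. We pass from $dx$ to $d\mu$ through the nonnegative measures $\sigma_k(D^2u)\,dx$, $k\le n-1$. This combines the logarithmic method of Moser and Bombieri-Giusti \cite{BG} with the integration by parts of \cite{WY}. It follows that the phase is either uniformly supercritical or uniformly close to $\Theta_c$. In the first case Yuan's rotation \cite{Y} applies, as in \cite{CW,BO}. In the second, $L_u$ is close to a smooth special Lagrangian graph.

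\subsection{Main ideas: two dimensions}
When the phase changes sign, the argument above is unavailable. We use Rajala's uniformization theorem \cite{R} to introduce conformal coordinates, in which the graph solves a linear elliptic system with analytic coefficients. The difficulty is then to exclude branch points with a vertical tangent plane. We do this by computing a winding number from the Taylor expansion of the parametrization.

\subsection*{Organization}
Section \ref{S2} collects integral estimates valid for all phases. Section \ref{S3} contains the proofs of the regularity statements for $n\ge3$, and Section \ref{S4} treats $n=2$. The optimality of the exponents is verified in Section \ref{S5}.

\section{Integral estimates on HSL graphs}\label{S2}

Here $u$ is any weak solution. The mean curvature formula, the mean value inequality and a different monotonicity formula appear for currents in \cite{D}. We give short proofs of the versions we need.

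\subsection*{Notation}
We write $\Cyl_r=B_r\times\R^n$, $\mathbf B_r(p)$ for a ball in $\C^n$, and $z=x+iy$ for the position vector. Inner products are extended complex bilinearly. Suprema and infima of measurable functions are essential ones. The bounded elements of $H^1_\loc(L_u)$ form an algebra that is stable under truncation and under composition with $C^1$ functions. Those with compact support in $B_1$ are called \emph{test functions}. By approximation, condition (4) holds for all of them.

Let $\sigma_k$ and $T_k$ be the elementary symmetric functions and the Newton tensors of $D^2u$, so that
\[
\cof(I+sD^2u)=\sum_{k=0}^{n-1}s^kT_k,\qquad \tr T_k=(n-k)\sigma_k,\qquad \tr(T_{k-1}D^2u)=k\sigma_k .
\]
Diagonalizing $D^2u$, one sees that
\begin{equation}\label{pt}
|Df|+|T_kDf|\le CV|\nabla f|,\qquad |\nabla f|^2\le|Df|^2\tr g^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{cof}
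\cof(I+iD^2u)=e^{i\Theta}V\,(I-iD^2u)\,g^{-1}.
\end{equation}
Multiplying by $e^{-i\Theta}$ and taking the real part of the trace gives the identity, used in \cite{WY},
\begin{equation}\label{trace}
V\tr g^{-1}=\sum_{k=0}^{n-1}(n-k)\cos\big(k\tfrac\pi2-\Theta\big)\sigma_k .
\end{equation}

\begin{lemma}\label{basic}
The graph $L_u$ has generalized mean curvature $H=J\nabla\Theta$. Every test function $F$ satisfies
\begin{gather}
\int T_k\,DF\,dx=0\qquad(0\le k\le n-1),\label{piola}\\
\int F^2|H|^2d\mu\le C(n)\int|\nabla F|^2d\mu,\label{cacc}\\
\int F^2d\mu\le C(n)\sup_{\spt F}|z|^2\int|\nabla F|^2d\mu,\label{poin}
\end{gather}
and, if $n\ge3$,
\begin{equation}\label{sob}
\|F\|_{L^{2n/(n-2)}(\mu)}\le C(n)\|\nabla F\|_{L^2(\mu)} .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $F$, condition (2) with $\alpha=F\bigwedge_{l\ne j}(dx_l+s\,dy_l)$, $j=1,\dots,n$, gives $\int\cof(I+sD^2u)DF\,dx=0$ for all $s$. This is \eqref{piola}, and it extends to test functions by \eqref{pt}. For $s=i$, by \eqref{cof}, it reads
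\begin{equation}\label{cx}
\int e^{i\Theta}\langle\nabla F,\nabla\bar z_j\rangle\,d\mu=0 .
\end{equation}
Replace $F$ by $e^{-i\Theta}F$, with $F$ real, and conjugate. We get
\[
\int\langle\nabla F,\nabla z_j\rangle\,d\mu=-\int F\,i\langle\nabla\Theta,\nabla z_j\rangle\,d\mu .
\]
Thus $\int\dv_{L_u}Z\,d\mu=-\int Z\cdot J\nabla\Theta\,d\mu$ whenever the components of $Z$ are test functions.

Testing (4) with $F^2\Theta$ and using $|\Theta|\le n\frac\pi2$ gives \eqref{cacc}. Next, insert $e^{-i\Theta}z_jF^2$ in \eqref{cx} and sum over $j$. Since $\sum_j\langle\nabla z_j,\nabla\bar z_j\rangle=n$,
\[
n\int F^2d\mu\le C\int|z|\big(|F||\nabla F|+F^2|H|\big)d\mu,
\]
and \eqref{poin} follows from \eqref{cacc}. Finally, the Michael-Simon inequality \cite[Theorem 18.6]{S}, applied to $|F|^{2(n-1)/(n-2)}$, gives
\[
\Big(\int|F|^{\frac{2n}{n-2}}d\mu\Big)^{\frac{n-1}n}\le C\int|F|^{\frac n{n-2}}\big(|\nabla F|+|F||H|\big)d\mu .
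\]
The Cauchy-Schwarz inequality and \eqref{cacc} yield \eqref{sob}.
\end{proof}

For $n\ge3$, Moser iteration based on \eqref{sob} gives the usual mean value inequality. Namely, let $f\ge0$ be a convex Lipschitz function of $\Theta$, so that $f$ is bounded and weakly subharmonic. If the $d$-neighborhood $W_d$ of a set $W\subset\C^n$ lies in $\Cyl_R$ with $R<1$, then
\begin{equation}\label{mvi}
\sup_{L_u\cap W}f\le C(n)\,d^{-n}\int_{W_d}f\,d\mu .
\end{equation}
Balls centered on $L_u$ have positive measure because $Du$ is continuous. So the choice $f=1$ gives
\begin{equation}\label{lower}
\mu(\mathbf B_d(p))\ge c(n)\,d^n\qquad\text{if }p\in L_u\text{ and }\mathbf B_d(p)\Subset\Cyl_1 .
\end{equation}

The next lemma is a static form of Huisken's formula \cite{Hu}, with a weight that absorbs the mean curvature. Let $\rho_{p,t}(z)=(4\pi t)^{-n/2}e^{-|z-p|^2/4t}$.

\begin{lemma}\label{mono}
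Let $r<R<1$, and let $\chi\in C_c^\infty(B_R)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\overline{B_r}$. For $p\in\overline{\Cyl_r}$ and $t>0$,
\[
\frac d{dt}\int\chi\,e^{\Theta/2}\rho_{p,t}\,d\mu\ge-C(n,r,R,\chi)\,\mu(B_R).
\]
In particular, $\mu(\mathbf B_s(p)\cap\Cyl_r)\le C\mu(B_R)\,s^n$ for all $s>0$.
\end{lemma}

\begin{proof}
Put $f=e^{\Theta/2}$, $\rho=\rho_{p,t}$ and $N=(z-p)^\perp/2t$. Then $\partial_t\rho=\dv_{L_u}D\rho+|N|^2\rho$, where $D\rho$ is the ambient gradient. The first variation formula with $Z=\chi fD\rho$ gives
\[
\int\chi f\dv_{L_u}D\rho\,d\mu=\int\big(\chi f\rho\,H\cdot N-\langle\nabla(\chi f),\nabla\rho\rangle\big)d\mu .
\]
Testing (4) with $\chi f\rho$ gives
\[
-\int\chi\langle\nabla f,\nabla\rho\rangle\,d\mu=\int\big(\tfrac14\chi f\rho|H|^2+\rho\langle\nabla f,\nabla\chi\rangle\big)d\mu .
\]
Therefore
\[
\frac d{dt}\int\chi f\rho\,d\mu=\int\chi f\rho\,\big|\tfrac12H+N\big|^2d\mu+\int\langle\nabla\chi,\rho\nabla f-f\nabla\rho\rangle\,d\mu .
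\]
On the support of $D\chi$, both $\rho$ and $D\rho$ are bounded independently of $p$ and $t$. By \eqref{cacc}, the last integral is bounded by $C\mu(B_R)$. For $s<1$, the area bound follows by integrating over $s^2\le t\le1$. For $s\ge1$ it is trivial.
\end{proof}

\begin{lemma}\label{visc}
If $a\le\Theta\le b$ a.e. in an open set, then $a\le\sum\arctan\lambda_i(D^2u)\le b$ there in the viscosity sense.
\end{lemma}

\begin{proof}
Suppose that a quadratic polynomial $P$ with phase greater than $b$ touches $u$ from below. We may assume that the contact is strict in a small closed ball. For all $q$ in a small closed ball of $\R^n$, the function $u-P-q\cdot x$ then attains its minimum at interior points. Let $E$ be the compact set of all these points. The map $D(u-P)$ is a Lipschitz function of $z\in L_u$, and it sends $E$ onto a ball. Hence $|E|>0$ by condition (1). A $W^{2,1}$ function has a second order Taylor expansion in the $L^1$ sense at almost every point, so $D^2u\ge D^2P$ a.e. on $E$. This contradicts $\Theta\le b$. The other inequality is symmetric.
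\end{proof}

\section{Regularity for HSL graphs with critical phase}\label{S3}

Throughout this section, $n\ge3$ and $u$ is as in Theorem \ref{geom}. The function $\Theta\in W^{1,1}_\loc$ omits the interval $(-\Theta_c,\Theta_c)$, so it has one sign. Replacing $u$ by $-u$ if necessary, we assume that
\[
\psi:=\Theta-\Theta_c\in[0,\pi).
\]
By \cite[Lemma 2.1]{WY}, $D^2u$ then lies a.e. in the closed G\aa rding cone $\{\sigma_1,\dots,\sigma_{n-1}\ge0\}$. This cone is convex, and on it
\begin{equation}\label{newton}
0\le T_{k-1}\le n\,\sigma_{k-1}I\qquad(1\le k\le n-1).
\end{equation}

\subsection{A Harnack-type inequality for the phase}

\begin{proposition}\label{area}
For every $r\in(0,1)$, we have $\mu(B_r)+\sup_{B_r}|Du|\le C(n,r,M)$.
\end{proposition}

\begin{proof}
We first bound $\int\sigma_k$ as in Trudinger-Wang \cite{TW}. The Hessian of a mollification $u_\eps$ stays in the cone. For a cutoff $\phi(x)\ge0$ and $1\le k\le n-1$, with $\sigma_k$ and $T_{k-1}$ evaluated at $D^2u_\eps$,
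\[
k\int\phi\,\sigma_k\,dx=\int(u_\eps-\inf u)\tr(T_{k-1}D^2\phi)\,dx\le CM\int|D^2\phi|\,\sigma_{k-1}\,dx .
\]
Induction on $k$ and Fatou's lemma give $\int_{B_s}\sigma_k(D^2u)\,dx\le C(n,s,M)$ for all $s<1$ and $k\le n-1$. By \eqref{pt} and \eqref{trace}, this bounds $\int|\nabla\phi|^2d\mu$ for each fixed cutoff $\phi(x)$. Now \eqref{sob} bounds $\mu(B_r)$.

Let $e$ be a unit vector and $d=\frac{1-r}2$. The values of $u_e$ on $B_r$ fill an interval, of length $\ell$ say. So there are at least $\ell/2d$ disjoint balls $\mathbf B_d(p)$ with $p\in L_u\cap\Cyl_r$. By \eqref{lower} and the bound on $\mu(B_{r+d})$, we get $\ell\le C$. By the mean value theorem, $|u_e|\le M/r$ at some point of $B_r$. This bounds $u_e$.
\end{proof}

\begin{proposition}\label{harnack}
For every $r\in(0,1)$ there is $C=C(n,r,M)$ such that either $\psi=0$ a.e. in $B_r$, or
\[
\inf_{B_r}\psi\ge\exp\Big(-\frac{C}{\sup_{B_r}\psi}\Big).
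\]
\end{proposition}

\begin{proof}
Fix $r<s<R<1$, depending only on $r$. Let $h=\log(\psi+\eps)$ with $0<\eps<1$. No constant below depends on $\eps$. Testing (4) with $\phi^2/(\psi+\eps)$ gives $\int\phi^2|\nabla h|^2d\mu\le4\int|\nabla\phi|^2d\mu$. By Proposition \ref{area} and \eqref{pt},
\[
\int_{B_R}|\nabla h|^2d\mu\le C,\qquad\int_{B_R}|Dh|\,dx\le C\int_{B_R}|\nabla h|\,d\mu\le C .
\]
Let $a$ be the Lebesgue average of $h$ over $B_R$, and let $f=\sqrt{1+(h-a)^2}$. Then $|\nabla f|\le|\nabla h|$, and the Euclidean Poincar\'e inequality gives $\int_{B_R}f\,dx\le C$.

Let $\phi\in C_c^\infty(B_R)$ with $0\le\phi\le1$, and let $1\le k\le n-1$. Apply the $j$-th component of \eqref{piola}, for $T_{k-1}$, to the test function $\phi fu_j$, and sum over $j$. Using \eqref{pt}, \eqref{newton} and the gradient bound, we find
\begin{align*}
k\int\phi f\sigma_k\,dx&=-\int Du\cdot T_{k-1}D(\phi f)\,dx\\
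&\le C\int_{B_R}|\nabla f|\,d\mu+C\int|D\phi|\,f\sigma_{k-1}\,dx .
\end{align*}
By induction, $\int f\sigma_k\,dx$ is bounded on each smaller concentric ball for all $k\le n-1$. Now take $\phi=1$ on $B_s$ and apply \eqref{poin} to $F=\phi\sqrt f$. With \eqref{trace}, this gives
\begin{equation}\label{L1}
\int_{B_s}f\,d\mu\le C\int\big(\phi^2|\nabla f|^2+f|D\phi|^2\tr g^{-1}\big)d\mu\le C .
\end{equation}

The function $(a-h)_+$ is a convex function of $\Theta$. So \eqref{mvi} and \eqref{L1} yield
\[
\inf_{B_r}h\ge a-C .
\]
To bound $a$ from below, note that $-\psi h\le-\psi\log\psi\le1$. Hence
\[
-a\psi=-\psi h+(h-a)\psi\le1+\pi f .
\]
If $a<0$, then \eqref{mvi} for $\psi$, together with \eqref{L1}, gives $|a|\sup_{B_r}\psi\le C$. So $a\ge-C/\sup_{B_r}\psi$ in either case. Since $\psi<\pi$, we conclude that $\inf_{B_r}h\ge-C/\sup_{B_r}\psi$. Let $\eps\to0$.
\end{proof}

\subsection{Regularity of the graph}

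Where the phase is supercritical we rotate the graph, as in \cite{CW,BO}. Following Chen-Shankar-Yuan \cite{CSY}, we express the rotation through a Legendre transform.

\begin{lemma}\label{rot}
Suppose that $\psi\ge\delta$ a.e. in $B_R$, where $0<\delta<1$. Let
\[
\gamma=\frac\delta{2n},\qquad U=\sin\gamma\;u+\cos\gamma\;\frac{|x|^2}2 .
\]
Then $U$ is uniformly convex in $B_R$, its Legendre transform $v$ is real analytic on $DU(B_R)$, and $L_u\cap\Cyl_R$ is an analytic submanifold. For $r<R$ there is $d=d(n,\delta,R-r)>0$ such that, for all $x_0\in B_r$ and $k\ge2$,
\[
B_d(DU(x_0))\subset DU(B_R),\qquad|D^kv|\le C(n,k,\delta,R-r)\ \text{ on }B_d(DU(x_0)).
\]
Also $|A|\le C(n,\delta,R-r)$ over $B_r$.
\end{lemma}

\begin{proof}
Each angle $\arctan\lambda_i$ is at least $\delta-\frac\pi2$. So $D^2U\ge\kappa I$, with $\kappa=\sin(\delta-\gamma)/\sin\delta$. Hence $\xi=DU(x)$ is a homeomorphism, and the image of a ball $B_s(x_0)\subset B_R$ contains $B_{\kappa s}(DU(x_0))$. The inverse map is $Dv$, and $0\le D^2v\le\kappa^{-1}I$. The rotated set $e^{-i\gamma}(L_u\cap\Cyl_R)$ is the gradient graph of the $C^{1,1}$ function
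\[
\bar u(\xi)=\frac{\cos\gamma\,|\xi|^2/2-v(\xi)}{\sin\gamma}.
\]
By condition (1), almost every tangent plane of this Lipschitz graph has angles $\arctan\lambda_i-\gamma$. So its phase is $\bar\Theta=\Theta-n\gamma\ge\Theta_c+\frac\delta2$. The induced metric is uniformly equivalent to $|d\xi|^2$. Conditions (3) and (4) therefore say that $\bar\Theta$ is a weakly harmonic $W^{1,2}_\loc$ function of $\xi$.

By \cite[Theorem 1.2]{CW}, a $C^{1,1}$ weak solution with phase at least $\Theta_c+\frac\delta2$ is smooth, with interior estimates depending on $n$, $\delta$ and its $C^{1,1}$ norm. We apply this to $\bar u$ after subtracting affine functions, and obtain the stated bounds. Finally, $\bar u$ is analytic because it is a smooth solution of an analytic elliptic equation.
\end{proof}

\begin{proposition}\label{analytic}
The graph $L_u$ is a real analytic submanifold.
\end{proposition}

\begin{proof}
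If $\psi=0$ a.e., then by Lemma \ref{visc}, $u$ is a viscosity solution of the special Lagrangian equation with critical phase. It is then analytic by \cite{WY}. Otherwise, Proposition \ref{harnack} gives $\inf_{B_R}\psi>0$ for all $R<1$ close to $1$, and Lemma \ref{rot} applies.
\end{proof}

The constants in Lemma \ref{rot} degenerate as $\delta\to0$. The next proposition covers that regime. We set $|D^2u|=\infty$ at points where $L_u$ has a vertical tangent vector.

\begin{proposition}\label{near}
There is $\delta_0=\delta_0(n,M)>0$ such that, if $\sup_{B_{7/8}}\psi\le\delta_0$, then $u$ is analytic in $B_{2/3}$ and $|D^ku|\le C(n,k,M)$ in $B_{1/2}$ for all $k\ge2$.
\end{proposition}

\begin{proof}
For a smooth solution, a bound on $|D^2u|+|A|$ is a $C^{2,1}$ bound. Schauder estimates, applied alternately to $\Delta_g\Theta=0$ and to $g^{ij}u_{ije}=\Theta_e$, then bound all derivatives in the interior. So it suffices to bound $|D^2u|+|A|$ in $B_{2/3}$. If no $\delta_0$ allows this, there are solutions $u_j$ with
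\[
u_j(0)=0,\qquad\osc u_j\le M,\qquad\sup_{B_{7/8}}\psi_j\to0,\qquad\sup_{B_{2/3}}\big(|D^2u_j|+|A_j|\big)\to\infty .
\]
Their graphs $L_j$ are smooth by Proposition \ref{analytic}. We pass to subsequences freely.

\emph{Step 1: convergence of the areas.} By Proposition \ref{area}, $u_j\to u_\infty$ uniformly in $B_{7/8}$. The $u_j$ are subharmonic with bounded gradients, so $Du_j\to Du_\infty$ in $L^1_\loc$. By Lemma \ref{visc}, $u_\infty$ is a viscosity solution with constant phase $\Theta_c$, and so it is smooth \cite{WY}.

By the Federer-Fleming compactness theorem, $L_j$ converges in $\Cyl_{7/8}$ to an integral current $S$ without boundary. This current is Lagrangian, has bounded support, and satisfies
\[
S(\eta\,dx_1\wedge\dots\wedge dx_n)=\int\eta(x,Du_\infty)\,dx\qquad\text{for all }\eta\in C_c^\infty(\Cyl_{7/8}).
\]
Fu's uniqueness theorem \cite[Theorem 2.0]{Fu}, see also \cite{J}, says that at most one integral current has these properties. So $S=L_{u_\infty}$. Evaluating on $\eta\re(e^{-i\Theta_c}dz_1\wedge\dots\wedge dz_n)$, we get $\int\eta\cos\psi_j\,d\mu_j\to\int\eta\,d\mu_\infty$. Hence $\mu_j\to\mu_\infty$ as Radon measures in $\Cyl_{7/8}$.

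\emph{Step 2: the curvature is bounded.} We use White's blow-up argument \cite{Wh}. Fix $\chi$ as in Lemma \ref{mono}, with $r=\frac34$ and $R=\frac78$. Let $p_j\to p$ in $\overline{\Cyl_{3/4}}$ and $t_j\to0$. By that lemma, Step 1 and the convergence $\psi_j\to0$,
\[
\limsup_j\int\chi\rho_{p_j,t_j}\,d\mu_j\le\int\chi\rho_{p,t}\,d\mu_\infty+Ct\qquad\text{for every }t>0 .
\]
Since $L_{u_\infty}$ is smooth, letting $t\to0$ shows that the left side is at most $1$.

Suppose that the maximum of $(\frac34-|x|)|A_j|$ over $L_j\cap\overline{\Cyl_{3/4}}$ tends to infinity, and let $p_j$ attain it. The submanifolds $|A_j(p_j)|(L_j-p_j)$ have $|A|=1$ at the origin and $|A|\le2$ on balls whose radii tend to infinity. Locally they are gradient graphs over their tangent planes, so the Schauder estimates above apply. They therefore converge smoothly to a complete immersed minimal submanifold $\Sigma$, with $|A|(0)=1$ and $\int_\Sigma\rho_{0,t}\le1$ for all $t$. On a minimal submanifold through the origin, this integral is nondecreasing in $t$ and its limit as $t\to0$ is at least $1$. So it is constant, which forces $z^\perp=0$ on $\Sigma$. Thus $\Sigma$ is a cone that is smooth at its vertex, and hence flat. This contradiction shows that $|A_j|\le C$ in $\Cyl_{7/10}$.

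\emph{Step 3: the slope is bounded.} Let $p_j\in L_j\cap\Cyl_{2/3}$. By Step 2, intrinsic balls of a fixed radius about $p_j$ converge smoothly to a submanifold. By Step 1, it lies in $\spt\mu_\infty=L_{u_\infty}$. So $T_{p_j}L_j$ converges to a tangent plane of $L_{u_\infty}$, which contains no vertical vector. Hence $|D^2u_j|+|A_j|$ stays bounded in $B_{2/3}$, a contradiction.
\end{proof}

By Proposition \ref{harnack}, there is $\delta_1=\delta_1(n,M)\in(0,1)$ such that
\begin{equation}\label{alt}
\text{either}\quad\sup_{B_{7/8}}\psi\le\delta_0\qquad\text{or}\qquad\inf_{B_{7/8}}\psi\ge\delta_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{geom}]
Analyticity is Proposition \ref{analytic}, and the gradient bound is Proposition \ref{area}. The curvature bound follows from Proposition \ref{near} in the first case of \eqref{alt}, and from Lemma \ref{rot} in the second.
\end{proof}

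\subsection{Regularity of the potential}

\begin{proof}[Proof of Theorem \ref{sharp}, parts (i)--(iii)]
(i) In the first case of \eqref{alt}, Proposition \ref{near} gives the result. In the second, let $U$, $v$ and $d$ be given by Lemma \ref{rot} with $\delta=\delta_1$, for the balls $B_{1/2}\subset B_{7/8}$. Put $\xi_0=DU(x_0)$. Let $\nu\ge0$ be the least eigenvalue of $D^2v(\xi_0)$, with unit eigenvector $e$. The function $v_{ee}$ is nonnegative and has bounded second derivatives. Expanding it in the direction of $-Dv_{ee}(\xi_0)$ gives
\[
t\,|Dv_{ee}(\xi_0)|\le\nu+Ct^2\qquad(0<t<d).
\]
So the point $x_t=Dv(\xi_0+te)$ satisfies
\[
|x_t-x_0|\le\nu t+\tfrac12t^2|Dv_{ee}(\xi_0)|+Ct^3\le\tfrac32\nu t+Ct^3 .
\]
Thus there is $C_1=C_1(n,M)$ such that $\nu\le t^2$ implies $|x_t-x_0|<C_1t^3$.

Take $t=(r/C_1)^{1/3}$. Choose $\eps_0<\frac14$ so small that $\eps_0<C_1d^3$ and $\eps_0^{2/3}+\eps_0<C_1^{-1/3}$. If $\nu\le t^2$, then $x_t\in B_r(x_0)$, and
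\[
t=|DU(x_t)-DU(x_0)|\le r+\eps_0r^{1/3}<t,
\]
which is absurd. Hence $D^2v(\xi_0)>t^2I$. By the inverse function theorem, $DU=(Dv)^{-1}$ is analytic near $x_0$, and $0\le D^2U(x_0)\le t^{-2}I$. The higher derivatives of $U$ at $x_0$ are bounded in terms of $t$ and the derivatives of $v$.

(ii) Apply (i) with $r=\min\big\{\eps_0,\ (\eps_0/[Du]_{C^\beta})^{3/(3\beta-1)}\big\}$.

(iii) As in the proof of Proposition \ref{analytic}, we may assume that Lemma \ref{rot} applies on $B_R$, with $R$ close to $1$. Let $\nu(\xi)$ be the least eigenvalue of $D^2v(\xi)$. We must show that $\nu>0$ everywhere. Since $Dv$ is an analytic homeomorphism, $\nu>0$ a.e.

Suppose that $\nu(\xi_0)=0$, with unit eigenvector $e$. Then $\nu\le v_{ee}\le C|\xi-\xi_0|^2$ near $\xi_0$. We claim that $D^2v(\xi_0)\ne0$. Otherwise the harmonic function $\bar\Theta$ would take its largest possible value $n(\frac\pi2-\gamma)$ at $\xi_0$. It would then be constant, and $D^2v$ would vanish identically. By the claim, $\det D^2v\ge c\,\nu^{n-1}$ in a small ball $B$ about $\xi_0$. For $p=\frac{3n}2-1$, we obtain
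\[
\int_{Dv(B)}|D^2U|^p\,dx\ge\int_B\nu^{-p}\det D^2v\,d\xi\ge c\int_B\nu^{-n/2}\,d\xi\ge c\int_B\frac{d\xi}{|\xi-\xi_0|^n}=\infty .
\]
This contradicts $u\in W^{2,p}_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\ge3$]
Subtract an affine function so that $Du(0)=0$. Then $\osc u\le M:=2\omega(1)$. Choose $r\le\eps_0(n,M)$ with $\omega(r)\le\eps_0r^{1/3}$, and apply Theorem \ref{sharp}(i) at each point of $B_{1/2}$. This gives the estimates. Analyticity in all of $B_1$ follows by translating and rescaling.
\end{proof}

\section{Regularity for two dimensional HSL graphs}\label{S4}

We now take $n=2$ and allow an arbitrary phase. Points of $\R^2\times\R^2$ are written as $(X,Y)$, with $X=x_1+ix_2$ and $Y=y_1+iy_2$. In a conformal parameter $w$, the graph will satisfy
\begin{equation}\label{sys}
\cos\tfrac\theta2\,X_{\bar w}=-\sin\tfrac\theta2\,Y_{\bar w},\qquad\cos\tfrac\theta2\,Y_w=\sin\tfrac\theta2\,X_w,
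\end{equation}
where $\theta$ is harmonic. This is a form of the Weierstrass representation of Lagrangian surfaces; compare H\'elein-Romon \cite{HR}. In terms of
\[
\tilde X=\cos\tfrac\theta2\,X+\sin\tfrac\theta2\,Y,\qquad\tilde Y=\cos\tfrac\theta2\,Y-\sin\tfrac\theta2\,X,
\]
the system becomes
\begin{equation}\label{dirac}
\tilde X_{\bar w}=\tfrac12\theta_{\bar w}\tilde Y,\qquad\tilde Y_w=-\tfrac12\theta_w\tilde X .
\end{equation}
This system is linear and elliptic with analytic coefficients, so $W^{1,2}_\loc$ solutions are real analytic. Let $\Phi=(X,Y)$ be a nonconstant solution. Given a point, translate so that it is $w=0$ and $\Phi(0)=0$. If $m\ge1$ is the order of vanishing of $\Phi$, then \eqref{dirac} gives
\begin{equation}\label{lead}
\tilde X=aw^m+O(|w|^{m+1}),\qquad\tilde Y=b\bar w^m+O(|w|^{m+1}),\qquad(a,b)\ne(0,0).
\end{equation}
In particular, the fibers of $\Phi$ are discrete, and so is the set of points with $m\ge2$.

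\subsection{Conformal coordinates}

\begin{lemma}\label{conf}
Let $u$ be a weak solution and $R<1$. There are a domain $\Omega\subset\C$, a harmonic function $\theta:\Omega\to(-\pi,\pi)$, and a homeomorphism $\Phi=(X,Y):\Omega\to L_u\cap\Cyl_R$ of class $W^{1,2}_\loc$, such that $\det DX\ge0$ and \eqref{sys} holds.
\end{lemma}

\begin{proof}
Give $L=L_u\cap\Cyl_R$ the Euclidean distance. It is homeomorphic to the plane, and $\Hs^2(L\cap\mathbf B_s(p))\le Cs^2$ by Lemma \ref{mono}. By Rajala \cite[Theorems 1.4--1.6]{R}, any subset of a Euclidean space with these two properties is the image of a planar domain $\Omega$ under a homeomorphism $\Phi$ that preserves the modulus of path families. By the analytic characterization of such maps \cite[Theorem 1.1]{Wi}, $\Phi$ is weakly conformal and of class $W^{1,2}_\loc$, and $\Phi^{-1}$ lies in the Newtonian space $N^{1,2}_\loc(L)$.

The component $X$ is a planar $W^{1,2}_\loc$ homeomorphism. So it maps null sets to null sets, and after a reflection of $\Omega$ we have $\det DX\ge0$ a.e. \cite[Section 3.3]{AIM}. By condition (1), $\Phi$ maps null sets to $\Hs^2$-null sets, and the area formula holds for $\Phi$. Let $S=\{D\Phi\ne0\}$. At a.e. point of $S$, $D\Phi$ maps conformally onto the tangent plane of $L$. Hence composition with $\Phi$ preserves Dirichlet integrals of smooth ambient functions.

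Approximate $\Theta$ as in condition (3), by functions that we may take to be uniformly bounded. Along a subsequence, their compositions with $\Phi$ converge in $W^{1,2}_\loc$ to a function $\theta$. It satisfies $\theta=\Theta\circ\Phi$ a.e. on $S$, $D\theta=0$ a.e. off $S$, and
\begin{equation}\label{weakth}
\int_\Omega D\theta\cdot D(\eta\circ\Phi)=0\qquad\text{for all }\eta\in C_c^\infty(\Cyl_R).
\end{equation}
By mollification and weak convergence, \eqref{weakth} also holds for compactly supported Lipschitz $\eta$.

Let $\zeta\in C_c^\infty(\Omega)$. Then $\zeta\circ\Phi^{-1}$, extended by zero, lies in $N^{1,2}(\overline L)$. Lipschitz functions are dense in energy in this space \cite[Theorem 1.1]{EB}. So there are Lipschitz functions $\eta_j\to\zeta\circ\Phi^{-1}$ in $L^2(\mu)$ whose local Lipschitz constants are bounded in $L^2(\mu)$. Extend them to $\C^2$ and multiply by a fixed cutoff equal to $1$ on $\Phi(\spt\zeta)$. Then the functions $\eta_j\circ\Phi$ have a common compact support and are bounded in $W^{1,2}$. A weak limit $\tilde\zeta$ equals $\zeta$ a.e. on $S$, so $D\tilde\zeta=D\zeta$ a.e. on $S$. Since $D\theta$ vanishes off $S$, \eqref{weakth} gives $\int D\theta\cdot D\zeta=0$. Thus $\theta$ is harmonic. The set $S$ has positive measure, and it has full measure unless $\theta$ is constant. As $|\Theta|<\pi$, the maximum principle gives $|\theta|<\pi$.

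It remains to check \eqref{sys} a.e. on $S$. Rotate the $x$ and $y$ planes by the same angle to diagonalize $D^2u$, and let $\theta_i=\arctan\lambda_i$. Up to a complex linear change of $w=w_1+iw_2$, the differential of $\Phi$ is
\[
X=w_1\cos\theta_1+iw_2\cos\theta_2,\qquad Y=w_1\sin\theta_1+iw_2\sin\theta_2 .
\]
With $\alpha=(\theta_1-\theta_2)/2$, we find
\[
(X_w,Y_w)=\cos\alpha\,\big(\cos\tfrac\theta2,\sin\tfrac\theta2\big),\qquad(X_{\bar w},Y_{\bar w})=\sin\alpha\,\big(-\sin\tfrac\theta2,\cos\tfrac\theta2\big).
\]
This is \eqref{sys}.
\end{proof}

\subsection{Vertical tangents and branch points}

\begin{proposition}\label{jac}
Let $\theta$ be harmonic with $|\theta|<\pi$, and let $\Phi=(X,Y)$ solve \eqref{sys} in a planar domain. Suppose that $X$ is injective, that $\det DX\ge0$, and that
\[
|Y(w)-Y(w')|\le\omega(|X(w)-X(w')|).
\]
Then $\det DX>0$ everywhere.
\end{proposition}

\begin{proof}
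We work at $w=0$, with $\Phi(0)=0$ and $m$ as in \eqref{lead}. Since $|\Phi|$ is comparable to $|w|^m$ and $|Y|^3=o(|X|)$,
\begin{equation}\label{growth}
\frac{|X(w)|}{|w|^{3m}}\to\infty\qquad\text{as }w\to0 .
\end{equation}

\emph{Step 1: points with $m=1$.} Suppose that $DX(0)$ has rank one, with kernel spanned by $e$. The function $\det DX$ has a minimum at $0$. Its derivative in the direction $e$ therefore vanishes, which means that $X_{ee}(0)$ lies in the image of $DX(0)$. Choose $e'$ with $DX(0)e'=-\frac12X_{ee}(0)$. Then $X(te+t^2e')=O(t^3)$, contrary to \eqref{growth}.

If $DX(0)=0$, we use the parity argument of \cite[Section 2]{BO}. By \eqref{growth}, the quadratic part of $X$ has no zero on the unit circle. So $X$ has even winding number on small circles, which is impossible for an injective map. Hence $\det DX>0$ wherever $m=1$.

\emph{Step 2: a winding number.} From now on we assume that $m\ge2$ and derive a contradiction. By Step 1, $|X_w|>|X_{\bar w}|$ in a punctured neighborhood of $0$. For small $r$, the curve $t\mapsto X(re^{it})$ is regular, simple and positively oriented, so its tangent vector winds once. That vector is $i(wX_w-\bar wX_{\bar w})$, which is homotopic to $iwX_w$ through nonvanishing fields. Therefore
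\begin{equation}\label{wind}
X_w\text{ has winding number }0\text{ on small circles about the origin.}
\end{equation}
By \eqref{lead}, $X=a\cos\frac{\theta(0)}2\,w^m-b\sin\frac{\theta(0)}2\,\bar w^m+O(|w|^{m+1})$. So \eqref{wind} forces $a=0$. Then $b\ne0$, and $\det DX\ge0$ forces $\theta(0)=0$.

\emph{Step 3: the Taylor expansion of $X$.} Let $k\in[1,\infty]$ be the order of vanishing of $\theta$. By \eqref{sys}, the terms of $X$ of degree less than $m+k$ are holomorphic. They have degree greater than $m$, so by \eqref{wind} they all vanish. Thus $k$ is finite and $X=O(|w|^{m+k})$. By \eqref{growth},
\begin{equation}\label{k2m}
k<2m .
\end{equation}
Next, $Y_w=\tan\frac\theta2\,X_w=O(|w|^{m+2k-1})$. So the terms of $Y$ of degree less than $m+2k$ are antiholomorphic. After a holomorphic change of the parameter,
\[
Y=\bar w^m+O(|w|^{m+2k}),\qquad-\frac\theta2=\sum_{j\ge k}\big(a_jw^j+\bar a_j\bar w^j\big),\qquad a_k\ne0 .
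\]
Then $X_{\bar w}=-\frac\theta2\,m\bar w^{m-1}+O(|w|^{m+3k-1})$. Hence, for $k\le j<3k$, the homogeneous part of $X$ of degree $m+j$ is
\[
P_j=a_jw^j\bar w^m+\frac{m\bar a_j}{m+j}\,\bar w^{m+j}+\frac{c_j}{m+j}\,w^{m+j}
\]
for some $c_j\in\C$. On the unit circle,
\begin{equation}\label{Pw}
\partial_wP_k=w^{k-1-m}\big(ka_k+c_kw^{2m}\big),
\end{equation}
and the inequality $|X_w|\ge|X_{\bar w}|$ gives
\begin{equation}\label{trig}
|ka_k+c_kw^{2m}|\ge2m\,|\re(a_kw^k)|\qquad(|w|=1).
\end{equation}

\emph{Step 4: the case $|c_k|\ne k|a_k|$.} If $|c_k|>k|a_k|$, then by \eqref{Pw} the winding number of $X_w$ is $k-1+m$, contrary to \eqref{wind}.

If $|c_k|<k|a_k|$, the winding number is $k-1-m$, and so $k=m+1\ge3$. Let $w$ range over the points of the unit circle where $a_kw^k$ is real. As $m$ and $k$ are coprime, $w^{2m}$ ranges over the vertices of a regular $k$-gon. At one of these points, $c_kw^{2m}$ either is zero or makes an angle of at most $\frac\pi3$ with $-a_k$. There
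\[
|ka_k+c_kw^{2m}|^2\le k^2|a_k|^2-k|a_k||c_k|+|c_k|^2\le k^2|a_k|^2 .
\]
Now \eqref{trig} gives $k\ge2m$, contrary to \eqref{k2m}.

\emph{Step 5: the case $|c_k|=k|a_k|$.} The left side of \eqref{trig} has zeros spaced at angles $\pi/m$. They must be zeros of the right side, which are spaced at angles $\pi/k$. So $m$ divides $k$, and $k=m$ by \eqref{k2m}. The two sets of zeros then coincide, which gives $c_m=ma_m^2/\bar a_m$. Therefore
\[
\bar a_mP_m=\tfrac12h^2,\qquad\text{where }h=2\re(a_mw^m).
\]
By \eqref{growth}, applied along a ray on which $h=0$, some $P_j$ with $m<j<2m$ is nonzero. Take the least such $j$, and let $q=\im(\bar a_mP_j)$. Then
\[
\re(\bar a_mX)=\tfrac12h^2+O(|w|^{2m+1}),\qquad\im(\bar a_mX)=q+O(|w|^{m+j+1}).
\]
Since $\det DX\ge0$, the map $(h^2,q)$ has nonnegative Jacobian. Restrict $h$ and $q$ to the unit circle, and denote angular derivatives by primes. We obtain
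\begin{equation}\label{ode}
2m\,h^2q'-(m+j)(h^2)'q\ge0 .
\end{equation}
The Fourier frequencies of $h^2$ are $0$ and $\pm2m$. Those of $q$ are among $\pm(j-m)$ and $\pm(j+m)$. These two sets are disjoint, so the left side of \eqref{ode} has integral zero and vanishes identically. Solving the resulting equation shows that $q$ is a constant multiple of $|h|^{1+j/m}$ on each arc between zeros of $h$. These zeros are simple, $q$ is analytic, and $j/m$ is not an integer. So $q=0$; that is, $\bar a_mP_j$ is real. The frequency $m-j$ does not occur in $P_j$, so the coefficient $a_j$ of the frequency $j-m$ vanishes. Then $\bar a_mP_j$ is a real valued multiple of $w^{m+j}$, and so $P_j=0$. This contradiction completes the proof.
\end{proof}

\subsection{Interior estimates}

The proof of Proposition \ref{area} used the sign of $\sigma_k$. In two dimensions, the modulus of continuity can be used instead.

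\begin{lemma}\label{area2}
If $u$ is a smooth solution on $B_1\subset\R^2$ and $Du$ has modulus of continuity $\omega$, then $\mu(B_{3/4})\le C(\omega)$.
\end{lemma}

\begin{proof}
Let $E(r)=\int_{B_r}\tr g^{-1}d\mu$. Take $\frac78\le r<R\le\frac{15}{16}$ and put $d=R-r$. Let $\phi$ be a cutoff between $B_r$ and $B_R$ with $|D\phi|\le2/d$. For $\eps<\frac1{16}$, the mollification $u_\eps$ satisfies $|Du-Du_\eps|\le C\eps^{1/3}$ and $|D^2u_\eps|\le C\eps^{-2/3}$ in $B_R$. By \eqref{trace}, $V\tr g^{-1}=2\cos\Theta+\Delta u\sin\Theta$. We write $u=u_\eps+(u-u_\eps)$ and integrate the second term by parts, obtaining
\[
E(r)\le C\eps^{-2/3}+C\eps^{1/3}\Big(\frac1d+\int\phi^2|D\Theta|\,dx\Big).
\]
In two dimensions $\tr g=V^2\tr g^{-1}$, so $|D\Theta|\le V(\tr g^{-1})^{1/2}|\nabla\Theta|$. By \eqref{cacc} and \eqref{pt},
\[
\int\phi^2|D\Theta|\,dx\le E(R)^{1/2}\Big(\int\phi^2|\nabla\Theta|^2d\mu\Big)^{1/2}\le\frac Cd\,E(R).
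\]
Choosing $\eps=(cd)^3$ with $c$ small gives $E(r)\le\frac12E(R)+C(R-r)^{-2}$. The standard iteration yields $E(\frac78)\le C$. Finally, normalize $Du(0)=0$ and apply \eqref{poin} to a cutoff between $B_{3/4}$ and $B_{7/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=2$]
By Lemma \ref{conf} and Proposition \ref{jac}, $X$ is an analytic diffeomorphism onto $B_R$. So $Du=Y\circ X^{-1}$ is analytic in $B_R$, for every $R<1$.

Suppose that the estimate fails for some $k\ge2$. Then there are solutions $u_j$ with modulus $\omega$ and $Du_j(0)=0$, and points $x_j\in B_{1/2}$, such that $|D^ku_j(x_j)|\to\infty$. Parametrize the smooth disks $L_{u_j}\cap\overline{\Cyl_{3/4}}$ conformally by maps $\Phi_j=(X_j,Y_j)$ on the closed unit disk $\overline\D$, with $X_j(0)=x_j$ and $\det DX_j>0$. They solve \eqref{sys} with harmonic functions $|\theta_j|<\pi$. By Lemma \ref{area2}, their energies are bounded.

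The $X_j$ are equicontinuous on $\overline\D$. Indeed, by the Courant-Lebesgue lemma, every point of $\overline\D$ is enclosed by a small circle or circular crosscut whose image is short, uniformly in $j$. The homeomorphism $X_j$ maps the enclosed region to the small side of this image. In the case of a crosscut, this is because the other side contains $X_j(0)\in B_{1/2}$. The $Y_j$ are then equicontinuous as well.

Along a subsequence, $\Phi_j\to\Phi=(X,Y)$ uniformly on $\overline\D$, and $\theta_j\to\theta$ smoothly on compact subsets of $\D$. By \eqref{dirac}, the $\Phi_j$ also converge smoothly on compact subsets. The limit satisfies \eqref{sys}, $\det DX\ge0$, and
\[
|Y(w)-Y(w')|\le\omega(|X(w)-X(w')|).
\]
The map $X$ is nonconstant, since $|X(0)|\le\frac12$ and $|X|=\frac34$ on $\partial\D$. If $\theta\equiv\pm\pi$, then $X_w=0$, and $\det DX\ge0$ would make $X$ constant. So $|\theta|<\pi$ by the maximum principle.

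We claim that $X$ is injective in $\D$. Suppose that $X(w)=X(w')$ with $w,w'\in\D$. The preimages under $X_j$ of the segments from $X_j(w)$ to $X_j(w')$ subconverge in the Hausdorff distance to a continuum containing $w$ and $w'$. On this continuum $X$ is constant, and hence so is $Y$. The fibers of $\Phi$ are discrete in $\D$, so $w=w'$.

Proposition \ref{jac} now gives $\det DX(0)>0$. Hence all derivatives of $Du_j=Y_j\circ X_j^{-1}$ at $x_j$ stay bounded, a contradiction.
\end{proof}

\section{Singular solutions and sharpness}\label{S5}

The exponents in our theorems can be tested on a family derived from the construction in \cite[Section 3]{BO}. Write $\xi=(\xi',\xi_n)\in\R^n$. As shown there, the Cauchy-Kovalevskaya theorem gives an analytic solution of \eqref{hs} near the origin of the form
\[
u_*(\xi)=\tfrac12|\xi'|^2-|\xi'|^4-\xi_n^2|\xi'|^2+\xi_n^4W(\xi),
\]
with $W$ analytic. In a small ball, $I-D^2u_*$ has $n-1$ eigenvalues comparable to $|\xi|^2$ and one comparable to $1$.

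\begin{proof}[Proof of the optimality in Theorem \ref{sharp}]
For small $\eps\ge0$, rotate $L_{u_*}$ upward by the angle $\gamma=\frac\pi4-\eps$. The new horizontal coordinate is $x=\cos\gamma\,\xi-\sin\gamma\,Du_*(\xi)$. Its differential is symmetric and at least $c(\eps+|\xi|^2)I$. So two points at distance $t$ in the $\xi$ variable have images at distance at least $c(\eps t+t^3)$. The rotated submanifold is therefore the gradient graph of a solution $u^\eps$, on a ball independent of $\eps$. These solutions have uniformly bounded gradients, and their phases are close to $(n-1)\frac\pi2+\frac\pi4$. A fixed rescaling places them on $B_1$.

For $\eps>0$ the solution is smooth, and the largest eigenvalue of $D^2u^\eps(0)$ is $\cot\eps$. On the other hand, for $\frac13<\beta\le1$,
\[
[Du^\eps]_{C^\beta}\le C\sup_{t>0}\frac t{(\eps t+t^3)^\beta}\le C\eps^{\frac{1-3\beta}2}.
\]
Hence the power $\frac2{3\beta-1}$ in part (ii) cannot be lowered.

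For $\eps=0$ we recover the solution $u^0\in C^{1,1/3}\setminus C^{1,1}$ of \cite{BO}. Here $|D^2u^0|\le C|\xi|^{-2}$ and $dx\le C|\xi|^{2(n-1)}d\xi$. So $u^0\in W^{2,p}$ for every $p<\frac{3n}2-1$, as computed in \cite{BO}. Its graph is an analytic HSL submanifold, so it satisfies Definition \ref{def}, for every $n\ge2$. Thus the exponent in part (iii) cannot be lowered, and $o(r^{1/3})$ cannot be replaced by $O(r^{1/3})$ in Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{FLW26}

\bibitem[AIM09]{AIM} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[B25]{B} A. Bhattacharya, \emph{Regularity for Hamiltonian stationary equations in $\R^n_{n\le4}$}, arXiv:2504.18013.

\bibitem[BO25]{BO} A. Bhattacharya and W. J. Ogden, \emph{Optimal regularity for H\"older continuous Hamiltonian stationary Lagrangian graphs}, arXiv:2510.22756.

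\bibitem[BOS26]{BOS} A. Bhattacharya, G. Orriols, and A. Skorobogatova, \emph{Sharp partial regularity of Hamiltonian stationary and special Lagrangian graphs}, arXiv:2608.27324.

\bibitem[BW19]{BW} A. Bhattacharya and M. Warren, \emph{Interior Schauder estimates for the fourth order Hamiltonian stationary equation in two dimensions}, Proc. Amer. Math. Soc. \textbf{147} (2019).

\bibitem[BG72]{BG} E. Bombieri and E. Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. \textbf{15} (1972).

\bibitem[CSY23]{CSY} J. Chen, R. Shankar, and Y. Yuan, \emph{Regularity for convex viscosity solutions of special Lagrangian equation}, Comm. Pure Appl. Math. \textbf{76} (2023).

\bibitem[CW19]{CW} J. Chen and M. Warren, \emph{On the regularity of Hamiltonian stationary Lagrangian submanifolds}, Adv. Math. \textbf{343} (2019).

\bibitem[CZZ26]{CZZ} R. Chen, X. Zhou, and R. Zhu, \emph{Gradient estimates for the Lagrangian mean curvature equation with Lipschitz critical phase}, arXiv:2609.06692.

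\bibitem[D26]{D} Q. Ding, \emph{Hamiltonian stationary Lagrangian currents in Ricci-flat K\"ahler manifolds}, arXiv:2609.14444.

\bibitem[EB23]{EB} S. Eriksson-Bique, \emph{Density of Lipschitz functions in energy}, Calc. Var. Partial Differential Equations \textbf{62} (2023).

\bibitem[FLW26]{FLW} Z. Fan, C. Li, and Z. Wang, \emph{Failure of interior H\"older and gradient estimates for the subcritical special Lagrangian equation}, arXiv:2609.01531.

\bibitem[F89]{Fu} J. H. G. Fu, \emph{Monge-Amp\`ere functions, I}, Indiana Univ. Math. J. \textbf{38} (1989).

\bibitem[HL82]{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982).

\bibitem[HR00]{HR} F. H\'elein and P. Romon, \emph{Weierstrass representation of Lagrangian surfaces in four-dimensional space using spinors and quaternions}, Comment. Math. Helv. \textbf{75} (2000).

\bibitem[H90]{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990).

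\bibitem[J10]{J} R. L. Jerrard, \emph{Some rigidity results related to Monge-Amp\`ere functions}, Canad. J. Math. \textbf{62} (2010).

\bibitem[R17]{R} K. Rajala, \emph{Uniformization of two-dimensional metric surfaces}, Invent. Math. \textbf{207} (2017).

\bibitem[S83]{S} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol. 3, 1983.

\bibitem[TW97]{TW} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures I}, Topol. Methods Nonlinear Anal. \textbf{10} (1997).

\bibitem[WY14]{WY} D. Wang and Y. Yuan, \emph{Hessian estimates for special Lagrangian equations with critical and supercritical phases in general dimensions}, Amer. J. Math. \textbf{136} (2014).

\bibitem[Wh05]{Wh} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. \textbf{161} (2005).

\bibitem[Wi12]{Wi} M. Williams, \emph{Geometric and analytic quasiconformality in metric measure spaces}, Proc. Amer. Math. Soc. \textbf{140} (2012).

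\bibitem[Y02]{Y} Y. Yuan, \emph{A Bernstein problem for special Lagrangian equations}, Invent. Math. \textbf{150} (2002).

\end{thebibliography}

\end{document}
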